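\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bt}{\boldsymbol\tau}

\title{Minimal width of static memory materials\\ for quantum evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Static memory materials are classical Ising systems whose dependence on a space coordinate imitates a quantum time evolution. We determine their minimal width up to a factor two. A chain that follows a $d$-level system through $T$ arbitrary unitary gates needs at least $\frac12(d-1)\log_2T-O(d\log d)$ spins per layer, and $(d-1)\log_2T+O(d\log d)$ spins suffice. The lower bound holds for all non-negative step evolution operators, whatever the strength of the couplings and the dependence of the partition function on the gates. It applies as soon as one expectation value is reproduced with non-trivial accuracy. For a lattice Dirac particle with variable mass and potential the optimal number of spins per site is of order $\log T$. A fixed width works for all $T$ and at every accuracy precisely if the gates generate a finite group up to phases. For a precessing spin, read out by an arbitrary bounded observable, the optimal number of configurations per layer is of order $T^{1/4}$, while Markov chains need $T^{1/2}$.
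\end{abstract}

\tableofcontents

\section{Introduction}

A classical statistical system in equilibrium can carry information from one boundary to the other. The change of this information from layer to layer can look like a quantum evolution. Wetterich \cite{W1} has built a formalism of classical wave functions and step evolution operators on this observation, and has called such systems static memory materials. His main example is an Ising model with interactions along lattice diagonals. With two spins per site it propagates free massless Dirac fermions exactly, over any distance. He also shows that a non-negative step evolution operator can be orthogonal only if it is a permutation. This leaves room for a richer quantum evolution in subsystems, and ref.~\cite{W1} closes by asking for massive particles in a potential.

For infinitely large layers there is no obstacle. Every quantum system then has a classical statistical counterpart \cite{W2,W3}, and a particle in an arbitrary potential has recently been obtained from continuous classical fields \cite{W4}. For finitely many spins, ref.~\cite{W3} realizes discrete sets of gates. It also points out that finitely many spins would suffice for all gates if suitable non-linear maps of the local probabilities could be implemented. In a static system the local probabilities do evolve non-linearly, since they are products of a forward and a backward wave function. One may therefore hope that a narrow material can simulate a general quantum system.

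We show that it cannot, and we find the width that is needed. Consider a chain with $M$ Ising spins per layer, in which the couplings between layers $t-1$ and $t$ are set by a unitary $d\times d$ matrix $U_t$. Some classical observable is required to reproduce one quantum expectation value after $T$ gates, with an error $\varepsilon$ below the trivial value one. Our main result is that the smallest possible $M$ obeys
\begin{equation}\label{main}
\frac{d-1}{2}\,\log_2\frac{T}{192\,k^{18}}\;<\;M_{\min}\;\le\;
\Big\lceil (d-1)\log_2\frac{32\,d\,T}{\varepsilon}\Big\rceil ,
\qquad k=\Big\lceil\frac{4d}{1-\varepsilon}\Big\rceil .
\end{equation}
The new content is the lower bound. It allows arbitrary many-spin interactions, infinite couplings, arbitrary boundary terms at both ends, and observables that involve the spins of all layers. For observables in the last layer it extends to every universal gate set.

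A first application concerns a Dirac particle on a ring of $L$ sites, with mass and potentials that vary in space and time. For fixed accuracy we obtain
\begin{equation}\label{dirac}
\Big(1-\frac1{2L}\Big)\log_2T-O(\log L)\;\le\;\frac{M_{\min}}{L}\;\le\;2\log_2T+O(\log L).
\end{equation}
The upper bound is realized with finite couplings between neighboring sites. The lower bound excludes every two-dimensional Ising model with a fixed number of species per site. As a second application we classify the gate sets for which a fixed width is enough for all $T$. They generate finite groups, so permutations already realize all of them.

Earlier bounds on the classical memory for a quantum system mostly assume a sequential evolution. Galv\~ao and Hardy \cite{GH} proved that an error-free classical substitute for a precessing qubit needs a number of states linear in $T$, and they asked about bounded error. Montina \cite{Mo} showed that an exact Markovian hidden-variable model needs $2d-2$ continuous variables. A static material is not sequential. It is equivalent to a probabilistic automaton with postselection, and postselection increases the power of such automata \cite{YS}. Brogioli \cite{Br} has excluded efficient postselected models of quantum circuits, assuming conjectures of complexity theory. We know of no earlier unconditional bound of the type \eqref{main} for this class.

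Static materials do outperform Markov chains. For a precessing spin, with arbitrary bounded observables, we find the optimal number $N=2^M$ of configurations per layer to be
\begin{equation}\label{quarter}
N_{\min}=\Theta(T^{1/4})\quad\text{(static materials)},\qquad
N_{\min}=\Theta(T^{1/2})\quad\text{(Markov chains)}.
\end{equation}

The paper is organized as follows. Sec.~\ref{sec:setting} defines the materials. Sec.~\ref{sec:ensemble} introduces our main tool, an ensemble of gates adapted to the material, and derives a criterion for the loss of memory. Sec.~\ref{sec:spin} treats the precessing spin, sec.~\ref{sec:general} general quantum systems, and sec.~\ref{sec:dirac} the Dirac particle. The classification is given in sec.~\ref{sec:finite} and our conclusions in sec.~\ref{sec:concl}. The appendix proves a mixing estimate on the unitary group.

\section{Static memory materials with gates}\label{sec:setting}

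\subsection{Step evolution operators}

The material has layers $t=0,\dots,T$. The $M$ spins of layer $t$ form a configuration $\tau_t\in\{1,\dots,N\}$, with $N=2^M$. Let $\cG\subset U(d)$ be a set of gates, $d\ge2$. For every $t$ and every $U\in\cG$ there is a step evolution operator $S_t(U)$. This is an $N\times N$ matrix with non-negative elements. The boundary terms are non-negative vectors $\tilde q$ and $\bar q$.

For a sequence $\bU=(U_1,\dots,U_T)$, the configuration $\bt=(\tau_0,\dots,\tau_T)$ has the weight
\begin{equation}\label{weight}
w(\bU,\bt)=\bar q_{\tau_T}\prod_{t=1}^T S_t(U_t)_{\tau_t\tau_{t-1}}\;\tilde q_{\tau_0}.
\end{equation}
Expectation values are
\begin{equation}
\langle B\rangle_{\bU}=\frac1{Z(\bU)}\sum_{\bt}w(\bU,\bt)B(\bt),
\qquad Z(\bU)=\sum_{\bt}w(\bU,\bt).
\end{equation}
We assume $Z(\bU)>0$ for all sequences, since otherwise the probabilities are undefined. The normalization factors used in ref.~\cite{W1} cancel in $\langle B\rangle_{\bU}$ and are omitted. No regularity of $S_t(U)$ in $U$ or $t$ is required.

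The essential assumption is that $U_t$ enters only $S_t$. If the couplings could depend on the whole sequence, the quantum result could be computed beforehand and written into the last layer.

\subsection{Quantum simulators}

Fix a normalized initial state $\psi_0\in\mathbb C^d$ and a hermitian operator $A$ with largest eigenvalue $1$ and smallest eigenvalue $-1$. We write $A(\psi)=\psi^\dagger A\psi$ and $\psi_T=U_T\cdots U_1\psi_0$. The material is a \emph{simulator of accuracy} $\varepsilon$ if there is a classical observable $B(\bt)$, with $|B|\le1$, such that
\begin{equation}\label{acc}
\big|\langle B\rangle_{\bU}-A(\psi_T)\big|\le\varepsilon
\qquad\text{for all }\bU\in\cG^T .
\end{equation}
Accuracy one is achieved by $B=0$, so we take $0<\varepsilon<1$.

Ising spins and their products obey $|B|\le1$. Condition \eqref{acc} is therefore much weaker than a realization of the whole quantum density matrix by spin correlations, as in ref.~\cite{W3}. The material may be tailored to $\psi_0$, $A$ and $T$.

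\subsection{Comparison with Markov chains}

The material is a Markov chain if all columns of all $S_t(U)$ sum to one and $\bar q_\tau=1$. In that case one expects a rounding error at every step, and the accumulation of these errors limits $T$.

This reasoning is not available for general $S_t$. Take one spin $s$ per layer, $S_t=\mathrm{diag}(e^{\theta_t},e^{-\theta_t})$ and constant boundary terms. Then
\begin{equation}
\langle s(T)\rangle=\tanh(\theta_1+\dots+\theta_T).
\end{equation}
A single spin adds any number of real numbers without error, because the sum is stored in the weights. Moreover, later gates change the probabilities in earlier layers through the factor $1/Z(\bU)$. A proof of the lower bound has to control both effects.

\section{Ensemble of gates and loss of memory}\label{sec:ensemble}

We will treat the gates as random variables and ask what a spin configuration reveals about them. If the gates are drawn independently, the factor $1/Z(\bU)$ correlates them in an uncontrolled way once $\bt$ is given. We instead choose an ensemble in which this factor cancels. Since eq.~\eqref{acc} holds for every sequence, any ensemble is admissible.

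\subsection{Balanced ensemble}

Consider a finite set of letters $\alpha$. Each letter stands for a unitary $U(\alpha)$ and for step evolution operators $S_t(\alpha)$. Let $\lambda(\alpha)>0$ be prescribed probabilities. We claim that there are positive numbers $\nu_t(\alpha)$ for which
\begin{equation}\label{P}
P(\ba,\bt)=w(\ba,\bt)\prod_{t=1}^T\nu_t(\alpha_t)
\end{equation}
is a probability distribution with
\begin{equation}\label{marg}
P(\alpha_t=\alpha)=\lambda(\alpha)\qquad\text{for all }t\text{ and }\alpha .
\end{equation}
This is the scaling theorem of Sinkhorn \cite{Si} in its version for tensors \cite{FL}. A rescaling of the inputs also underlies Forster's bound on sign rank \cite{Fo}.

For a proof, consider the function
\begin{equation}
\Phi(g)=\ln\sum_{\ba}Z(\ba)\,e^{\sum_tg_t(\alpha_t)}-\sum_{t,\alpha}\lambda(\alpha)g_t(\alpha).
\end{equation}
It is unchanged if a constant is added to any $g_t$, so we may impose $\sum_\alpha\lambda(\alpha)g_t(\alpha)=0$ for all $t$. On this subspace
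\[
\Phi(g)\ge\ln\min_{\ba}Z(\ba)+\sum_t\max_\alpha g_t(\alpha),
\]
which diverges for $|g|\to\infty$. Hence $\Phi$ has a minimum. At the minimum put $\nu_t=e^{g_t}$, with an overall normalization absorbed in $\nu_1$. The conditions $\partial\Phi/\partial g_t(\alpha)=0$ are eq.~\eqref{marg}.

\subsection{Gates for a given spin configuration}\label{sec:given}

The ensemble \eqref{P} has three properties.

(i) For given letters, the spins have their physical distribution $w(\ba,\bt)/Z(\ba)$.

(ii) For given $\bt$, the letters are \emph{independent}. Indeed, eqs.~\eqref{weight} and \eqref{P} factorize, and $\alpha_t$ has the distribution
\begin{equation}
\mu_t(\alpha)\propto\nu_t(\alpha)\,S_t(\alpha)_{\tau_t\tau_{t-1}} .
\end{equation}

(iii) For most $\bt$, most of the distributions $\mu_t$ are broad. To see this, note that $\mu_t$ depends only on the pair $(\tau_{t-1},\tau_t)$. It is therefore also the distribution of $\alpha_t$ conditioned on this pair. If $p_t$ is the probability of the pair, eq.~\eqref{marg} gives
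\begin{equation}\label{broad}
p_t\,\mu_t(\alpha)=P(\alpha_t=\alpha,\tau_{t-1},\tau_t)\le\lambda(\alpha).
\end{equation}
Fix a number $K$ and call step $t$ \emph{rare} if $p_t<1/K$. At every step that is not rare one has $\mu_t\le K\lambda$. There are $N^2$ pairs, so a given step is rare with probability at most $N^2/K$. Markov's inequality then yields
\begin{equation}\label{rare}
P(\text{more than }T/2\text{ steps are rare})\le\frac{2N^2}{K}.
\end{equation}
The strength of the couplings does not enter this estimate.

\subsection{Criterion for the loss of memory}\label{sec:crit}

A product of many independent gates with broad distributions randomizes the quantum state. A typical configuration $\bt$ then carries almost no information on $\psi_T$. We now make this quantitative.

\paragraph{Setting.} Let $G\subset U(d)$ be a compact group and $\Omega$ the orbit of the pure state $\psi_0$. A bar over a function denotes its mean for the invariant probability measure on $\Omega$, and $\|f\|$ is the corresponding $L^2$ norm. Let $\cV$ be a finite-dimensional $G$-invariant space of real functions on $\Omega$ that contains the constants. Define
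\begin{equation}
(\pi(U)f)(\psi)=f(U\psi),\qquad R_\mu=\int\pi(U)\,d\mu(U).
\end{equation}
The operators $\pi(U)$ are orthogonal and preserve the mean. For an orthonormal basis $e_j$ of $\cV$, the sum $\sum_je_j^2$ is invariant and therefore equals $\dim\cV$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
|f(\psi)|\le\sqrt{\dim\cV}\,\|f\|\qquad(f\in\cV).
\end{equation}

\paragraph{Statement.} Assume the following three conditions.
\begin{enumerate}
\item[(a)] There are functions $F_\pm\ge0$ with $\bar F_\pm=1$, and numbers $\kappa,\Lambda>0$, such that for all $|b|\le1$ the function
\begin{equation}\label{test}
f_b(\psi)=F_+(\psi)\,[A(\psi)-b-\varepsilon]+F_-(\psi)\,[b-A(\psi)-\varepsilon]
\end{equation}
lies in $\cV$ and obeys $|f_b|\le\Lambda$ and $\bar f_b\ge\kappa$.
\item[(b)] Put $K=8\Lambda N^2/\kappa$. There is $\gamma>0$ such that $\|R_\mu f\|\le(1-\gamma)\|f\|$ for every $f\in\cV$ with $\bar f=0$ and every probability measure $\mu$ on $G$ whose density with respect to the normalized Haar measure is at most $K$.
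\item[(c)] The letters have $U(\alpha)\in G$, and $G$ can be divided into finitely many measurable cells, one for each letter, such that $\|\pi(U)-\pi(U(\alpha))\|\le\gamma/2$ for all $U$ in the cell of $\alpha$.
\end{enumerate}
Then every simulator of accuracy $\varepsilon$ obeys
\begin{equation}\label{crit}
T\le\frac4\gamma\,\ln\frac{2\Lambda\sqrt{\dim\cV}}{\kappa}.
\end{equation}

\paragraph{Derivation.} Let $\lambda(\alpha)$ be the Haar measure of the cell of $\alpha$, discarding cells of measure zero. We compute the expectation value $E$ of $f_{B(\bt)}(\psi_T)$ in the ensemble \eqref{P} in two ways.

First we fix the letters and average over the spins. Since $f_b$ is affine in $b$, property (i) gives $f_{\langle B\rangle}(\psi_T)$. Both brackets in eq.~\eqref{test} are then non-positive by eq.~\eqref{acc}. Hence $E\le0$.

Next we fix $\bt$ and average over the letters. With $f=f_{B(\bt)}$, property (ii) gives
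\begin{equation}\label{chain}
\bar f+\big(R_{\mu_1}\cdots R_{\mu_T}(f-\bar f)\big)(\psi_0).
\end{equation}
All $R_{\mu_t}$ have norm at most one. If step $t$ is not rare, spreading $\mu_t(\alpha)$ uniformly over the cell of $\alpha$ produces a density bounded by $K$. Conditions (b) and (c) show that $R_{\mu_t}$ then contracts functions of mean zero by the factor $1-\gamma/2$.

If at most $T/2$ steps are rare, eq.~\eqref{sup} bounds the modulus of the second term in eq.~\eqref{chain} by $\Lambda\sqrt{\dim\cV}\,e^{-\gamma T/4}$. For all other configurations the modulus is at most $2\Lambda$. By eq.~\eqref{rare} these have total probability at most $\kappa/(4\Lambda)$. Altogether,
\begin{equation}
0\ge E\ge\kappa-\Lambda\sqrt{\dim\cV}\,e^{-\gamma T/4}-\frac\kappa2 ,
\end{equation}
which is eq.~\eqref{crit}.

\paragraph{Blocks of gates.} A letter may also be a word of $\ell$ consecutive gates, provided that $B$ depends only on the last layer. Summing over the layers inside each word gives a material with the same $N$ and with $\lfloor T/\ell\rfloor$ steps. The remaining gates are placed at the beginning, held fixed, and absorbed in $\tilde q$ and $\psi_0$. Eq.~\eqref{crit} then holds with $T$ replaced by $\lfloor T/\ell\rfloor$. Some restriction on $B$ is needed here, since for a finite gate set the layers could simply record the gates.

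\section{Precessing spin}\label{sec:spin}

The simplest example is a qubit with gates $e^{-i\theta\sigma_3/2}$, for arbitrary $\theta$. We take $A=\sigma_1$ and let $\psi_0$ be its eigenvector with eigenvalue one. The material has to reproduce $\cos\Theta$, where $\Theta=\sum_t\theta_t$. In this section $\varepsilon<1/2$, and $B$ may depend on all layers.

\subsection{Lower bound}

The orbit $\Omega$ is a circle. Choose $F_\pm=1\pm\cos\Theta$, so that
\[
f_b=2\cos^2\Theta-2b\cos\Theta-2\varepsilon .
\]
Condition (a) holds with $\kappa=1-2\varepsilon$ and $\Lambda=4$, where $\cV$ is the five-dimensional space of trigonometric polynomials of degree at most two.

Among the densities bounded by $K$, the first Fourier coefficient is largest in modulus for the uniform distribution on an arc of length $2\pi/K$. Its value is $(K/\pi)\sin(\pi/K)\le1-K^{-2}$. The same bound holds for the second coefficient, because doubling the angle preserves the bound on the density. Thus (b) holds with $\gamma=K^{-2}$ and $K=32N^2/\kappa$. Condition (c) holds for a fine grid of angles. The criterion gives
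\begin{equation}\label{N4}
T\le2^{12}\,\kappa^{-2}\ln(18/\kappa)\;N^4 .
\end{equation}

For a Markov chain one can take $\nu_t\propto\lambda$, and $\alpha_t$ is independent of $\tau_{t-1}$. Eq.~\eqref{broad} then holds with $p_t$ replaced by the conditional probability $P(\tau_t|\tau_{t-1})$. This is below $1/K$ with probability at most $N/K$. Hence $N^2$ is replaced by $N$ in eq.~\eqref{rare} and in $K$, and $N^4$ by $N^2$ in eq.~\eqref{N4}. Conversely, rounding each angle without bias to a multiple of $2\pi/N$ and adding the results gives a Markov chain with error at most $\pi^2T/(2N^2)$. This proves the second part of eq.~\eqref{quarter}.

\subsection{A material that attains the bound}

We now construct a static material with $N=O((T/\varepsilon)^{1/4})$. A layer can hold the sum of two numbers, one supplied by each adjacent gate, much as a relay does in physical-layer network coding \cite{ZLL}. Each gate can therefore write two digits of its angle.

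Fix an integer $J$ and write, modulo $2\pi$,
\begin{equation}
\theta_t=\frac{2\pi}{J^2}\,(Jh_t+l_t+r_t),\qquad h_t,l_t\in\{0,\dots,J-1\},\quad 0\le r_t<1 .
\end{equation}
Put $c_t^\pm=h_t\pm(-1)^tl_t$ for $1\le t\le T$, and $c_0^+=c_{T+1}^-=0$. A layer holds an integer $y$ with $|y|\le4J$ and a bit $z$. We take
\begin{equation}
S_t(\theta_t)_{(y,z),(y',z')}=\exp\!\big[-\Gamma(y^2-2c_t^+y-2c_t^-y')\big]\;r_t^{\,z}(1-r_t)^{1-z},
\end{equation}
with $\tilde q_{(y,z)}=e^{-\Gamma y^2}\delta_{z0}$ and $\bar q=1$.

For given angles, all $y_t$ and $z_t$ are independent. The bit $z_t$ has mean $r_t$ for $t\ge1$. The weight of $y_t$ is proportional to $\exp[-\Gamma(y_t-c_t^+-c_{t+1}^-)^2]$. Choose $\Gamma=\ln(16(T+1)/\varepsilon)$. Then each $y_t$ misses the maximum with probability at most $4e^{-\Gamma}$. Except with probability $\varepsilon/4$, one therefore has $y_t=c_t^++c_{t+1}^-$ for all $t$, and
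\begin{equation}
\sum_{t=0}^Ty_t=2\sum_{t=1}^Th_t,\qquad\sum_{t=0}^T(-1)^ty_t=2\sum_{t=1}^Tl_t .
\end{equation}

As the observable we use $B=\cos\hat\Theta$, with
\begin{equation}
\hat\Theta=\frac{\pi}{J^2}\sum_{t=0}^T\Big[\big(J+(-1)^t\big)y_t+2z_t\Big].
\end{equation}
When all $y_t$ are at their maxima, $\hat\Theta-\Theta=(2\pi/J^2)\sum_{t\ge1}(z_t-r_t)$. This has mean zero and variance at most $\pi^2T/J^4$. A second-order expansion of the cosine gives
\begin{equation}
|\langle B\rangle-\cos\Theta|\le\frac{\pi^2T}{2J^4}+\frac\varepsilon2 .
\end{equation}
For $J=\lceil(\pi^2T/\varepsilon)^{1/4}\rceil$ the accuracy is $\varepsilon$, with $2(8J+1)$ configurations per layer. This completes the proof of eq.~\eqref{quarter}.

The observable in this example is non-local along the chain. The example shows that the power $N^2$ in eq.~\eqref{rare} cannot be lowered in the generality of sec.~\ref{sec:ensemble}.

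\section{General quantum systems}\label{sec:general}

\subsection{Lower bound}

Let $\ell$ be such that every $U\in U(d)$ lies, up to a phase, at operator distance less than $1/T$ from a product of exactly $\ell$ gates of $\cG$. If $\ell>1$, let $B$ depend only on the last layer. We will show that every simulator of accuracy $\varepsilon<1$ obeys
\begin{equation}\label{lower}
\Big\lfloor\frac T\ell\Big\rfloor<192\,k^{18}\,N^{2/(d-1)},\qquad k=\Big\lceil\frac{4d}{1-\varepsilon}\Big\rceil .
\end{equation}
For $\cG=U(d)$ one has $\ell=1$, and this is the lower bound in eq.~\eqref{main}. We check the three conditions of sec.~\ref{sec:crit} for $G=U(d)$ and $\kappa=1-\varepsilon$.

\paragraph{Test functions.} Let $\cV=\cV_k$ consist of the real polynomials of degree $k$ in $\psi$ and of degree $k$ in $\psi^*$, restricted to the unit sphere. Since $\psi^\dagger\psi=1$, it contains $\cV_j$ for $j\le k$. Its dimension is at most $n^2$, where
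\[
n=\binom{k+d-1}{d-1}\le(k+1)^{d-1}.
\]

Let $\varphi_\pm$ be normalized eigenvectors of $A$ with eigenvalues $\pm1$, and put $u_\pm=|\varphi_\pm^\dagger\psi|^2$. Then $u_++u_-\le1$ and $\pm A(\psi)\ge2u_\pm-1$. The mean of $u_\pm^j$ is $1/\binom{j+d-1}{d-1}$. We choose
\begin{equation}
F_\pm=\binom{k+d-2}{d-1}u_\pm^{k-1},\qquad
\bar F_\pm=1,\qquad\overline{F_\pm u_\pm}=\frac{k}{k+d-1}\ge1-\frac\kappa4 .
\end{equation}
It follows that $\bar f_b\ge2(1-\kappa/2)-2\varepsilon=\kappa$. Since $F_++F_-\le n$, we also have $|f_b|\le3n$. Condition (a) holds with $\Lambda=3n$, so that $K=24nN^2/\kappa$.

\paragraph{Mixing.} The appendix proves condition (b) with
\begin{equation}\label{gap}
\gamma=\frac{(2K)^{-1/(d-1)}}{2^{15}\,d^6k^8}.
\end{equation}
From $d\le k/4$ and $1/\kappa\le k/8$ we obtain $(48n/\kappa)^{1/(d-1)}\le12k^2$, and hence
\begin{equation}\label{numbers}
\frac1\gamma\le96\,k^{16}N^{2/(d-1)},\qquad\ln\frac{6n^2}{\kappa}<2dk\le\frac{k^2}2 .
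\end{equation}

\paragraph{Letters.} Suppose that eq.~\eqref{lower} fails. Then eq.~\eqref{numbers} gives $\gamma/(4k)\ge1/T$. By compactness, finitely many words of length $\ell$ approximate all of $U(d)$ within $1/T$, up to phases. These are our letters, and each $U$ is assigned to the first word that approximates it. Phases act trivially on $\cV_k$. By eq.~\eqref{lip} of the appendix, the error in $\pi(U)$ is at most $2k/T\le\gamma/2$. This is condition (c).

The criterion now gives $\lfloor T/\ell\rfloor\le(4/\gamma)\ln(6n^2/\kappa)$. By eq.~\eqref{numbers} the right side is smaller than $192k^{18}N^{2/(d-1)}$. This contradicts our assumption and proves eq.~\eqref{lower}.

\subsection{Materials of optimal order}\label{sec:upper}

The upper bound in eq.~\eqref{main} follows from a standard device: a polytope of pure states contains a slightly shrunk copy of the state space. This has been used, for example, to construct hidden-state models \cite{CGRS}.

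We measure distances between pure states by $(1-|\varphi^\dagger\chi|^2)^{1/2}$. A ball of radius $r\le1$ has invariant measure $r^{2(d-1)}$. A maximal set of states $\varphi_\tau$ with mutual distances larger than $r$ therefore has at most $(2/r)^{2(d-1)}$ elements, and every pure state lies within distance $r$ of one of them.

Put $\zeta=dr^2<1$. We claim that for every pure state $\chi$ there are probabilities $p_\tau(\chi)$ with
\begin{equation}\label{shrink}
\sum_\tau p_\tau(\chi)\,\varphi_\tau\varphi_\tau^\dagger=(1-\zeta)\,\chi\chi^\dagger+\frac\zeta d\,\mathbf 1 .
\end{equation}
Otherwise a traceless hermitian $H$, with largest eigenvalue $H_+$, would separate the right side from the convex hull of the $\varphi_\tau\varphi_\tau^\dagger$. This would give $\varphi_\tau^\dagger H\varphi_\tau<(1-\zeta)H_+$ for all $\tau$. But all eigenvalues of $H$ are at least $-(d-1)H_+$. A state $\varphi_\tau$ within distance $r$ of the top eigenvector therefore has $\varphi_\tau^\dagger H\varphi_\tau\ge(1-dr^2)H_+$, which is a contradiction.

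We repeat some of the states so that their number is a power of two, and set
\[
S(U)_{\tau\sigma}=p_\tau(U\varphi_\sigma),\qquad\tilde q_\tau=p_\tau(\psi_0),\qquad\bar q_\tau=1,\qquad B=A(\varphi_{\tau_T}).
\]
By eq.~\eqref{shrink} the error is at most $2(T+1)\zeta$. Replacing $S$ by $(1-\zeta)S+\zeta/N$ elementwise, and likewise $\tilde q$, makes all couplings finite and adds at most $2(T+1)\zeta$. The choice $\zeta=\varepsilon/(8T)$ gives accuracy $\varepsilon$ with at most $(32dT/\varepsilon)^{d-1}$ distinct states, as claimed.

\subsection{Interacting qubits}

Consider $Q$ qubits on a line, so that $d=2^Q$. Let $\cG$ consist of the identity, the Hadamard and $\pi/8$ gates, and CNOT gates between neighbors. Every unitary can be approximated within $\delta$, up to a phase, by $2^{O(Q)}\log^{c}(1/\delta)$ of these gates, with an absolute constant $c$ \cite[sec.~4.5]{NC}. For fixed $\varepsilon$ and a readout in the last layer, eq.~\eqref{lower} becomes
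\begin{equation}\label{qubits}
M\ge\frac{2^Q-1}{2}\,\big[\log_2T-O(Q+\log\log T)\big].
\end{equation}
Hence no static material with polynomially many spins per layer follows universal local dynamics for times $T=2^{CQ}$, where $C$ is a large enough constant. This holds even if only one qubit is measured and the accuracy is $\varepsilon=0.99$.

\section{Ising models for a massive Dirac particle}\label{sec:dirac}

\subsection{Evolution in external fields}

Take a ring with an odd number $L\ge3$ of sites. The wave function has a right-moving and a left-moving component, $\psi_\pm(x)$, so that $d=2L$. One step of the evolution is
\begin{equation}\label{walk}
\psi_\pm(t,x\pm1)=\big[C(t,x)\,\psi(t-1,x)\big]_\pm,\qquad
C=e^{-i(V+W\sigma_3)}\,e^{-im\sigma_1}.
\end{equation}
The mass $m$ and the potentials $V,W$ are arbitrary real functions of $t$ and $x$. This is the usual quantum-walk discretization \cite{St,MBD} of the Dirac equation with Hamiltonian $-i\sigma_3\partial_x+m\sigma_1+V+W\sigma_3$. For $m=V=W=0$ it reduces to the one-particle sector of the Dirac material of ref.~\cite{W1}.

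The fields at time $t$ set the couplings in $S_t$. An observable in the last layer is required to reproduce $A(\psi_T)=2n_x-1$, where $n_x=|\psi_+(T,x)|^2+|\psi_-(T,x)|^2$ is the probability to find the particle at one given site.

\subsection{Necessary thickness}

Without fields, $L$ steps return every mode to its starting point. During these steps the right mover starting at $x$ and the left mover starting at $y$ meet exactly once, because $L$ is odd. If the fields are switched on only at this meeting, the $L$ steps apply $C$ to this pair of modes and leave all other modes unchanged. By the Euler decomposition, two such periods realize any element of $U(2)$ on the pair.

List the $d$ modes with right and left movers alternating. Every element of $U(d)$ is a product of $d(d-1)/2$ unitaries on neighbors in this list and one diagonal matrix \cite{RZBB}. The diagonal matrix needs $d/2$ further operations on pairs. Thus $\ell=2L\cdot d^2/2=4L^3$ steps realize every unitary exactly. Inserting this value in eq.~\eqref{lower} gives the lower bound in eq.~\eqref{dirac}.

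\subsection{Realization with local interactions}

The material of sec.~\ref{sec:upper} couples all spins of two adjacent layers. For eq.~\eqref{walk}, ordinary stochastic rounding gives a material that is local in $x$.

At each site, four registers of spins hold the real and imaginary parts of two amplitudes $\hat\psi_\pm(x)$. Their values lie on a grid of spacing $\Delta$ in $[-2,2]$, with $1/\Delta$ an integer. Each new value is computed from eq.~\eqref{walk}, clipped to $[-2,2]$, and rounded up or down at random and without bias. The first layer is obtained by rounding $\psi_0$, and $\bar q=1$. The step evolution operator is then a product of factors, each linking site $x$ to one of the sites $x\pm1$ of the next layer. Each factor depends only on the fields at $(t,x)$.

Consider first the process without clipping. The vector $U_1^\dagger\cdots U_t^\dagger(\hat\psi_t-\psi_t)$ is a martingale. Each layer adds at most $L\Delta^2$ to its mean square length. By Doob's inequality, $|\hat\psi_t-\psi_t|\le\xi$ holds for all $t$, except with probability $(T+1)L\Delta^2/\xi^2$. For $\xi\le1$ no clipping occurs in this event, so the same estimate holds for the clipped process.

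Let $\hat n_x$ be formed from $\hat\psi$ in the last layer, and take $B=2\min(\hat n_x,1)-1$. Its error is at most
\[
6\xi+2(T+1)L\Delta^2/\xi^2 .
\]
For $\xi=\varepsilon/12$ and $\Delta^2\le\varepsilon^3/[1152L(T+1)]$ this is at most $3\varepsilon/4$.

Finally, we replace each register by a uniformly random spin configuration with probability $\varepsilon/[32L(T+1)]$, reading unused configurations as zero. This makes all couplings finite and adds at most $\varepsilon/4$ to the error. The number of spins per site is
\begin{equation}
4\lceil\log_2(4/\Delta+1)\rceil=2\log_2T+O(\log(L/\varepsilon)),
\end{equation}
which is the upper bound in eq.~\eqref{dirac}. The same material gives $n_x$ at all sites and in all layers.

\section{Materials with unlimited memory}\label{sec:finite}

We now ask for which gates a fixed width suffices. Let $\cG$ contain the identity, and let observables be read in the last layer. The following two statements are equivalent.
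\begin{enumerate}
\item[(I)] For every $\psi_0$, $A$ and $\varepsilon>0$ there is an $N$ such that simulators of accuracy $\varepsilon$ with $N$ configurations per layer exist for all $T$.
\item[(II)] Up to phases, $\cG$ generates a finite group.
\end{enumerate}
This extends the classification of non-negative orthogonal step evolution operators in ref.~\cite{W1} to subsystems, to approximate simulation and to arbitrary non-negative weights.

If (II) holds, label the configurations by the elements of the finite group. Put $\tau_0=1$, $\tau_t=U_t\tau_{t-1}$ and $B=A(\tau_T\psi_0)$. This is an exact simulator in which every $S_t$ is a permutation, that is, a unique jump chain in the terminology of ref.~\cite{W1}.

Suppose that (II) fails. The closure of the set of products of gates is a closed subsemigroup of $U(d)$ and hence a compact Lie group. It is infinite modulo phases. Its identity component $G$ therefore contains a matrix that is not a multiple of the identity. Choose a state $\psi_0$ that is not an eigenvector of this matrix, and put $A=2\psi_0\psi_0^\dagger-1$.

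The function $A(\psi)$ is not constant on the orbit $\Omega=G\psi_0$, so it has a variance $v>0$. Take $F_\pm=1\pm(A(\psi)-\bar A)/2$, and let $\cV$ be the restriction of $\cV_2$ to $\Omega$. Then $\bar f_b=v-2\varepsilon$, and condition (a) holds for $\varepsilon<v/2$.

For condition (b), fix $N$ and thereby $K$. The densities bounded by $K$ form a weakly compact set, on which $R_\mu$ is continuous. If (b) failed, there would thus be such a density and a function $f\ne0$ of mean zero with $\|R_\mu f\|=\|f\|$. Then $\pi(U)f$ would be the same function for $\mu$-almost all $U$. The stabilizer of $f$ would have positive Haar measure, so it would be open in the connected group $G$ and equal to $G$. This makes $f$ constant and hence zero, which is a contradiction.

Since $G$ is open in the closure, the products of gates that lie in $G$ are dense in $G$. Finitely many of them satisfy condition (c). We pad them with identities to a common length $\ell$, which does not depend on $T$, and set the leftover gates to the identity. Eq.~\eqref{crit} bounds $\lfloor T/\ell\rfloor$ in terms of $N$. Hence (I) fails.

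\section{Conclusions and discussion}\label{sec:concl}

A static memory material that simulates a $d$-level system for $T$ arbitrary steps has an optimal width of order $d\log T$, once $T$ exceeds a fixed power of $d$. The final boundary, infinite couplings and the non-linear evolution of the local probabilities cannot change this order. The reason is that every material admits an ensemble of gates that become independent once the spins are given. Two neighboring layers can then localize a gate only to a fraction of about $1/N^2$ of the group, and the remaining uncertainty accumulates.

The massless fermions of ref.~\cite{W1} need a fixed number of spins per site because their evolution belongs to a finite group. A variable mass and potential generate the full unitary group. They can still be realized with local interactions and finite couplings, at the price of a thickness that grows logarithmically with the length of the material.

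Our results have limits. The lower bounds concern the worst sequence of gates. For the Dirac particle this involves fields that vary on the lattice scale, and fixed or smooth fields may be cheaper. The observables are bounded functions of the spins, so we make no statement about readouts that are not of this form, such as the statistical observables of ref.~\cite{W4}. The power of $k$ in eq.~\eqref{main} is large, and we have not tried to optimize it.

The factor two between the bounds in eq.~\eqref{main} remains open. For the precessing spin with arbitrary observables our method gives the exact exponent. We do not know whether non-commuting gates, or observables confined to the last layer, allow a similar saving.

\appendix
\numberwithin{equation}{section}

\section{Mixing by gates with bounded density}

We prove eq.~\eqref{gap}. Let $f\in\cV_k$ with $\bar f=0$ and $\|f\|=1$. We show that $f$ changes at a definite rate in at least $D=2d-2$ directions of the group. This bounds the measure of the set of gates that nearly fix $f$. Estimates of this kind are related to the growth of small sets in compact Lie groups, for which Machado \cite{Ma} has found the sharp exponent. We need constants that are polynomial in $d$ and $k$, and give a direct argument.

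\subsection{Generators}

Equip the $d^2$-dimensional space $\mathfrak u(d)$ of antihermitian matrices with the scalar product $\langle X,X'\rangle=\tr X^\dagger X'$ and the norm $|X|$. Define the antisymmetric operator $L_X$ on $\cV_k$ by $\pi(e^{X})=e^{L_X}$. It obeys $[L_X,L_{X'}]=-L_{[X,X']}$.

In an eigenbasis of $X$, monomials are eigenfunctions of $L_X$. Each eigenvalue is a sum of $k$ differences of eigenvalues of $X$. Therefore
\begin{equation}\label{Lnorm}
\|L_X\|\le\sqrt2\,k\,|X| .
\end{equation}
In the same way, each eigenvalue of $\pi(U)$ is a product of $k$ eigenvalues of $U$ and $k$ complex conjugates of such eigenvalues. This gives $\|\pi(U)-1\|\le2k\|U-1\|$ in operator norm, and by invariance
\begin{equation}\label{lip}
\|\pi(U)-\pi(U')\|\le2k\,\|U-U'\| .
\end{equation}

Let $v(\psi)\in\mathbb C^d$ be the gradient of $f$ on the unit sphere. Phase invariance of $f$ gives $\psi^\dagger v=0$. One has
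\begin{equation}\label{Y}
(L_Xf)(\psi)=\mathrm{Re}\,v^\dagger X\psi=\langle Y,X\rangle,\qquad
Y(\psi)=\tfrac12\,(v\psi^\dagger-\psi v^\dagger).
\end{equation}
The matrix $Y$ obeys $|Y|^2=|v|^2/2$. Its eigenvalues are $\pm i|Y|/\sqrt2$ and $d-2$ zeros.

Since $f$ is even and has mean zero, it contains only spherical harmonics of degree $j\ge2$. Their Laplace eigenvalues are $j(j+2d-2)\ge4d$. Hence
\begin{equation}\label{poin}
\overline{|Y|^2}\ge2d .
\end{equation}

\subsection{Directions of change}

Let $\sigma^2$ be the $D$-th largest eigenvalue of the quadratic form $X\mapsto\|L_Xf\|^2$. We claim that
\begin{equation}\label{sigma}
\sigma\ge\sigma_0=\frac1{2\,d^{3/2}k}.
\end{equation}
Let $\mathfrak h$ be the orthogonal complement of the top $D-1$ eigenvectors, with orthonormal basis $X_i$. It has codimension $2d-3$, and $\|L_{X_i}f\|\le\sigma$.

At a point $\psi$ with $Y\ne0$, consider on $\mathfrak u(d)\oplus\mathbb R$ the antisymmetric form
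\begin{equation}
\omega\big((X,a),(X',a')\big)=\langle Y,[X,X']\rangle+a\langle Y,X'\rangle-a'\langle Y,X\rangle .
\end{equation}
The first term is represented by the map $X\mapsto[Y,X]$, which annihilates $Y$. Its non-zero singular values are $\sqrt2|Y|$, twice, and $|Y|/\sqrt2$, with multiplicity $4(d-2)$. The other two terms act on the plane spanned by $Y$ and $\mathbb R$, and add the singular value $|Y|$ twice. Thus $\omega$ has $4d-4$ singular values of size at least $|Y|/\sqrt2$.

Compressing $\omega$ to $\mathfrak h\oplus\mathbb R$ changes it by a matrix of rank at most $2(2d-3)=4d-6$. The compression therefore still has a singular value of size at least $|Y|/\sqrt2$. The non-zero singular values of a real antisymmetric matrix come in pairs, so the squared Hilbert--Schmidt norm of the compression is at least $|Y|^2$. Written out, this reads
\begin{equation}
|Y|^2\le\sum_{i,j}\langle Y,[X_i,X_j]\rangle^2+2\sum_i\langle Y,X_i\rangle^2 ,
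\end{equation}
which also holds for $Y=0$.

We average over $\psi$ and use eqs.~\eqref{Y} and \eqref{poin}. Eq.~\eqref{Lnorm} gives $\|L_{[X_i,X_j]}f\|\le2\sqrt2\,k\sigma$. The result is
\begin{equation}
2d\le8k^2\sigma^2\,d^2(d^2-1)+2d^2\sigma^2\le8\,d^4k^2\sigma^2,
\end{equation}
which proves eq.~\eqref{sigma}.

\subsection{Contraction}

Let $\mathfrak p$ be the span of the top $D$ eigenvectors, so that $\|L_Xf\|\ge\sigma_0|X|$ for $X\in\mathfrak p$. For antisymmetric operators $L$ and $L'$, the identity
\[
e^L-e^{L'}=\int_0^1e^{sL}(L-L')\,e^{(1-s)L'}\,ds
\]
gives $\|e^L-e^{L'}-(L-L')\|\le\|L-L'\|\max(\|L\|,\|L'\|)$. For $X,X'$ in the ball of radius $r=\sigma_0/(4k^2)$ in $\mathfrak p$, it follows that
\begin{equation}
\|\pi(e^X)f-\pi(e^{X'})f\|\ge(\sigma_0-2k^2r)\,|X-X'|=\frac{\sigma_0}2\,|X-X'| .
\end{equation}

Let $\eta>0$. By a comparison of volumes, this ball contains at least $(r\sigma_0/4\eta)^D$ points with mutual distances larger than $4\eta/\sigma_0$. Their images are points of the orbit of $f$ with mutual distances larger than $2\eta$. The sets $\{U:\|\pi(U)f-\pi(U')f\|\le\eta\}$ belonging to these points are disjoint. The Haar measure of such a set does not depend on $U'$, and is therefore at most
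\begin{equation}\label{ball}
\Big(\frac{4\eta}{r\sigma_0}\Big)^D=\big(64\,d^3k^4\,\eta\big)^D .
\end{equation}

Now let $\mu$ have density at most $K$, and choose $\eta=(2K)^{-1/D}/(64d^3k^4)$. By eq.~\eqref{ball}, for every $U'$ one has $\|\pi(U)f-\pi(U')f\|>\eta$ with $\mu$-probability at least $1/2$. Hence
\begin{equation}
\|R_\mu f\|^2=1-\frac12\iint\|\pi(U)f-\pi(U')f\|^2\,d\mu(U)\,d\mu(U')\le1-\frac{\eta^2}4 .
\end{equation}
This gives $\|R_\mu f\|\le1-\eta^2/8$, and $\eta^2/8$ is the value of $\gamma$ in eq.~\eqref{gap}.

\end{document}
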